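\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem*{propp}{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{How large a ball characterizes a Cayley graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Salle and Tessera proved that many Cayley graphs $X$ cover every graph having the same balls of radius $R$, for some unspecified $R$, and asked for explicit and uniform bounds on $R$. We prove that for every Cayley graph of a torsion-free abelian group the optimal $R$ lies between $\lfloor k/2\rfloor$ and $\lceil k/2\rceil+1$, where $k$ is the length of relators needed to present the group on the given generators. For torsion-free nilpotent groups we bound $R-k/2$ in terms of the step alone for the standard generating sets, and by a polynomial in the degree for all generating sets.

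In the opposite direction, every torsion-free cocompact lattice in a simple Lie group of rank one has Cayley graphs with $k\le 4$ and arbitrarily large $R$, and so does $\Z\times\Z/2\Z$. For general Cayley graphs with discrete automorphism group, no recursive function of $k$ and the degree bounds $R$.
\end{abstract}
\maketitle

\section{Introduction}

The model for our first result is the simplest case of Bochner's formula.

\begin{propp}
A harmonic map $f$ from a connected open subset of $\R^n$ to $\R^d$ whose energy density $|df|^2$ is constant is affine.
\end{propp}
\begin{proof}
We have $0=\Delta|df|^2=2|\mathrm{Hess}\,f|^2$.
\end{proof}

Unlike Liouville's theorem, this statement holds on arbitrarily small domains. We shall see that an isomorphism between balls in Cayley graphs of $\Z^d$ satisfies discrete versions of both hypotheses. It is therefore affine for a reason which is already visible on a ball of radius $2$. This paper studies the consequences for local-to-global rigidity, and how far they extend beyond abelian groups.

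Graphs are simple, locally finite and, unless stated otherwise, connected. Generating sets are finite, symmetric and do not contain the identity. We write $(\Gamma,S)$ for the Cayley graph, $|\cdot|$ for the word length, and $B(r)$ or $B_S(r)$ for the closed ball of radius $r$ around the identity. Balls are regarded as induced subgraphs, and isomorphisms between balls are required to preserve the centers.\footnote{This is automatic if one of the balls lies in a Cayley graph of a torsion-free group: the image $x$ of the other center satisfies $xB(r)=B(r)$, so it has finite order.} A graph $Y$ is \emph{$R$-locally} $X=(\Gamma,S)$ if all its balls of radius $R$ are isomorphic to $B(R)$. The following notion goes back to Benjamini and Georgakopoulos \cite{B,G}.

\begin{defn}
A Cayley graph $X$ is \emph{LG-rigid at scale $R$} if it covers every graph which is $R$-locally $X$. The least such integer $R\ge1$ is the \emph{rigidity radius} $\rho(X)$. If there is none, we set $\rho(X)=\infty$.
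\end{defn}

The graph $(\Gamma,S)$ is \emph{$k$-simply connected} if filling its cycles of length at most $k$ gives a simply connected complex. Equivalently, $\Gamma$ has a presentation on $S$ with relators of length at most $k$. We denote by $k(X)$ the least such $k\ge3$.

De la Salle and Tessera \cite{dlST} proved that $\rho(X)$ is finite if $k(X)$ is finite and the automorphism group of $X$ is discrete, that is, has finite vertex stabilizers. This applies to all Cayley graphs of torsion-free nilpotent groups and of torsion-free cocompact lattices in simple Lie groups. Their proof uses compactness and gives no value of $\rho(X)$. They single this out in \cite[\S1.6]{dlST} as the main weakness of their results, and ask the following.

\begin{que}\label{que}
Can the rigidity radius be estimated explicitly? Is it bounded uniformly over the Cayley graphs of nilpotent groups of a given step, with or without torsion? Is it bounded uniformly over the torsion-free lattices of a given simple Lie group?
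\end{que}

The question was open already for abelian groups. It is motivated by a theorem of Benjamini and Ellis \cite{BE}: the standard Cayley graph of $\Z^d$ has rigidity radius $3$ for every $d\ge3$.

There is one elementary obstruction. We always have $\rho(X)\ge\lfloor k(X)/2\rfloor$ (Lemma \ref{lem:lower}), and $k(X)$ is unbounded even for the graphs $(\Z,\{\pm1,\pm N\})$. So the quantity to be bounded is $\rho(X)-k(X)/2$.

\subsection{Uniform rigidity results}

For torsion-free abelian groups the obstruction above is the only one, whatever the rank and the generating set.

\begin{ithm}\label{thm:abelian}
Let $X$ be any Cayley graph of a torsion-free abelian group, and let $k=k(X)$. Then
\[\lfloor k/2\rfloor\le\rho(X)\le\lceil k/2\rceil+1.\]
\end{ithm}

The standard graph of $\Z^d$, $d\geq 3$, has $k=4$, so the upper bound is attained. The proof also gives a discrete form of Bieberbach's theorem, in which neither a model graph nor a value of $k$ is fixed in advance. By \cite{BE}, radius $3$ is the natural scale for such a statement.

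\begin{icor}\label{cor:bieberbach}
Let $Y$ be a graph in which every ball of radius $3$ is isomorphic to the ball of radius $3$ in some Cayley graph of some torsion-free abelian group. Then $Y$ is the quotient of a Cayley graph of an abelian group by a finite group of affine automorphisms acting freely.
\end{icor}

Now let $\Gamma$ be a nontrivial finitely generated torsion-free nilpotent group of step $l$. Let $\Gamma_i$ be the set of elements having a nonzero power in the $i$-th term of the lower central series. Then $\Gamma=\Gamma_1\ge\dots\ge\Gamma_{l+1}=1$ is a central series with free abelian factors.

The \emph{height} of a generating set $S$ is the least integer $M$ with the following property: for every $i$, the points of $\Gamma_i/\Gamma_{i+1}$ are separated by the homomorphisms to $\R$ whose values on $\Gamma_i\cap S^{-1}S$ are integers in $[-M,M]$.

\begin{ithm}\label{thm:nilpotent}
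Let $X=(\Gamma,S)$, where $\Gamma$ is torsion-free nilpotent of step $l$ and $S$ has height $M$. Then
\[\rho(X)\le\lceil k(X)/2\rceil+1+l\cdot\min\big\{6(M+1)2^l,\ |S|^{2^{l+1}}\big\}.\]
\end{ithm}

Call $S=\{s_1^{\pm1},\dots,s_n^{\pm1}\}$ \emph{standard} if, for each $i$, the $s_j$ lying in $\Gamma_i\setminus\Gamma_{i+1}$ are linearly independent in $\Gamma_i/\Gamma_{i+1}$. Every $\Gamma$ has such a generating set, namely a Malcev basis adapted to the series $(\Gamma_i)$. Other examples are the free generators of a free nilpotent group and the elementary matrices in a unitriangular group.

\begin{icor}\label{cor:standard}
If $S$ is standard, then $\rho(X)\le\lceil k(X)/2\rceil+1+18\,l\,2^l$. In particular, the usual Cayley graph of a free nilpotent group of step $l$ and of any rank is LG-rigid at scale $20\,l\,2^l$.
\end{icor}

\subsection{Flexibility at arbitrarily large scales}

For lattices of rank one the answer to Question \ref{que} is negative, even when both the lattice and $k$ are fixed.

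\begin{ithm}\label{thm:hyperbolic}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group, for instance a torsion-free cocompact lattice in a simple Lie group of rank one with finite center. For every $R\ge2$ there are two $4$-simply connected Cayley graphs $X$ and $Y$ of $\Gamma$ such that $Y$ is $R$-locally $X$ but is not covered by $X$.
\end{ithm}

Theorems \ref{thm:abelian} and \ref{thm:nilpotent} assume that the group is torsion-free. A single element of order two is enough to destroy uniformity.

\begin{ithm}\label{thm:torsion}
For every $R\ge1$, the group $\Z\times\Z/2\Z$ has a $4$-simply connected Cayley graph $X$ of degree $8R+9$ with $\rho(X)>R$.
\end{ithm}

\subsection{The general rigidity theorem is not effective}

Up to isomorphism there are only finitely many $k$-simply connected Cayley graphs of a given degree. So some function of the degree and of $k$ bounds $\rho(X)$ in the theorem of \cite{dlST}. Our last result says that no such function can be computed.

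\begin{ithm}\label{thm:recursive}
Let $\Gamma=\big((\F_2\times\F_2)*\Z\big)\times\Z/2\Z$. There is no recursive function $\Phi$ such that $\rho(X)\le\Phi(d,k)$ for every $k$-simply connected Cayley graph $X$ of $\Gamma$ with degree $d$ and discrete automorphism group.
\end{ithm}

\subsection{Earlier work and remaining questions}

Automorphisms of a \emph{whole} Cayley graph of a torsion-free nilpotent group are known to be affine. This is due to M\"oller and Seifter \cite{MS}; see also Ryabchenko \cite{Ry}, L\"oh \cite{L} and Morris, Morris and Verret \cite{MMV}. What we need, and prove, is the same conclusion for automorphisms of a ball of controlled radius.

The computation in Section \ref{sec:abelian} is a form of the discrete Bochner identity behind the Ricci-flat graphs of Chung and Yau \cite{CY}. Power sums over a neighborhood are used in a similar spirit in M\"uller's proof of Burnside's theorem on groups of prime degree \cite{Mu}. The descent in Section \ref{sec:nilpotent} imitates the classical proof of the Liouville property for nilpotent groups \cite{DM}. The signed doubles of Section \ref{sec:doubles} are a variant of the construction in \cite[\S7]{dlST}.

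Our results do not exhaust Question \ref{que}. We do not know whether the dependence on $S$ can be removed entirely from Theorem \ref{thm:nilpotent} when $l\ge2$. We give no upper bound for lattices, and we do not know whether Theorem \ref{thm:hyperbolic} holds in higher rank.

\subsection*{Organization of the paper}
Section \ref{sec:criterion} reduces upper bounds on $\rho(X)$ to a statement about automorphisms of one ball. Theorem \ref{thm:abelian} and Corollary \ref{cor:bieberbach} are proved in Section \ref{sec:abelian}, and Theorem \ref{thm:nilpotent} and Corollary \ref{cor:standard} in Section \ref{sec:nilpotent}. The last two sections are independent of these. Section \ref{sec:hyperbolic} proves Theorem \ref{thm:hyperbolic}, and Section \ref{sec:doubles} proves Theorems \ref{thm:torsion} and \ref{thm:recursive}.

\section{Automorphisms of a ball and the rigidity radius}\label{sec:criterion}

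In this section $X=(\Gamma,S)$ is an arbitrary Cayley graph.

\begin{lem}\label{lem:lower}
If $X$ is LG-rigid at scale $R$, then it is $(2R+1)$-simply connected. Hence $\rho(X)\ge\lfloor k(X)/2\rfloor$.
\end{lem}
\begin{proof}
Let $\widetilde\Gamma$ be the group generated by $S$ subject to the relations of length at most $2R+1$ which hold in $\Gamma$. The graph $(\widetilde\Gamma,S)$ is $R$-locally $X$, so it is covered by $X$. Its balls therefore have at most as many vertices as the balls of $X$ of the same radius. It follows that the surjection $\widetilde\Gamma\to\Gamma$ is injective on every ball.
\end{proof}

Let $\varphi$ be an automorphism of $B(r)$. For $|x|\le r-1$, the formula
\[\delta_x(s)=\varphi(x)^{-1}\varphi(xs)\]
defines a permutation of $S$, which we think of as the derivative of $\varphi$ at $x$. For a word $w=s_1\cdots s_n$ in $S$ we put $\delta_1(w)=\delta_1(s_1)\cdots\delta_1(s_n)\in\Gamma$.

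\begin{defn}
Let $r\ge2$. We say that $X$ is \emph{affine at scale $r$} if every automorphism $\varphi$ of $B(r)$ satisfies $\varphi(st)=\varphi(s)\varphi(t)$ for all $s,t\in S$.
\end{defn}

The next proposition is a quantitative version of the continuation argument of \cite[\S5]{dlST}.

\begin{prop}\label{prop:criterion}
If $X$ is affine at scale $r$, then $\rho(X)\le r+\lceil k(X)/2\rceil-1$.
\end{prop}
\begin{proof}
We may assume that $k(X)$ is finite. Put $m=\lceil k(X)/2\rceil\ge2$ and $R=r+m-1$. As a monoid, $\Gamma$ is presented on $S$ by the relations $u=v$ which hold in $\Gamma$ between words of length at most $m$.

We first show that if $\varphi$ is an automorphism of $B(R-1)$, then $\delta_1$ extends to an automorphism of the group $\Gamma$. For $|x|\le m-2$, the map $g\mapsto\varphi(x)^{-1}\varphi(xg)$ is an automorphism of $B(r)$. The hypothesis gives $\delta_{xs}=\delta_x$ for all $s\in S$. So $\delta_x=\delta_1$ for $|x|\le m-1$, and $\varphi(u)=\delta_1(u)$ for every word $u$ of length at most $m$. Thus $\delta_1$ respects the defining relations and extends to an endomorphism of $\Gamma$. This endomorphism permutes $S$, so it has finite order and is an automorphism.

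Now let $Y$ be $R$-locally $X$. An \emph{$n$-chart} is an isomorphism from $B(n)$ onto a ball of radius $n$ in $Y$. A \emph{frame} is the restriction to $B(1)$ of an $R$-chart. By the previous paragraph, the restriction to $B(1)$ of an $(R-1)$-chart is also a frame.

Let $p$ be a frame, let $f$ be an $r$-chart extending $p$, and let $s\in S$. Define
\[(p\cdot s)(t)=f(st)\qquad(t\in B(1)).\]
This does not depend on $f$: two $r$-charts which agree on $B(1)$ agree on $B(2)$, because $X$ is affine at scale $r$. We may take for $f$ the restriction of an $R$-chart, again denoted $f$. Then $g\mapsto f(sg)$ is an $(R-1)$-chart, so $p\cdot s$ is a frame.

We have defined a right action of the free monoid on $S$ on the set of frames. For $|x|\le m-1$ the map $g\mapsto f(xg)$ is an $r$-chart. By induction, $(p\cdot u)(t)=f(ut)$ for every word $u$ of length at most $m$. So the action factors through $\Gamma$.

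Fix a frame $p$ and set $\pi(g)=(p\cdot g)(1)$. Then $\pi(gs)=(p\cdot g)(s)$ for $s\in S$. Hence $\pi$ maps the neighbors of $g$ bijectively onto the neighbors of $\pi(g)$, and $\pi\colon X\to Y$ is a covering.
\end{proof}

\section{The abelian case: proofs of Theorem \ref{thm:abelian} and Corollary \ref{cor:bieberbach}}\label{sec:abelian}

In this section groups are written additively.

\begin{lem}\label{lem:bochner}
Let $(\Z^d,S)$ and $(\Z^{d'},S')$ be Cayley graphs, and let $\varphi\colon B_S(2)\to B_{S'}(2)$ be an isomorphism. Then $\varphi(s+t)=\varphi(s)+\varphi(t)$ for all $s,t\in S$.
\end{lem}
\begin{proof}
Let $\|\cdot\|$ be the Euclidean norm and put $E=\sum_{s'\in S'}\|s'\|^2$. For $x\in B_S(1)$, the map $s\mapsto\varphi(x+s)-\varphi(x)$ is a bijection from $S$ to the symmetric set $S'$. Therefore
\begin{equation}\label{eq:harmonic}
\sum_{s\in S}\varphi(x+s)=|S|\,\varphi(x),\qquad \sum_{s\in S}\|\varphi(x+s)-\varphi(x)\|^2=E.
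\end{equation}
Put $u(s,t)=\varphi(s+t)-\varphi(s)$. The first identity, at $x=t$ and at $x=0$, gives $\sum_s u(s,t)=|S|\varphi(t)$. The second, at $x=s$ and at $x=0$, gives $\sum_t\|u(s,t)\|^2=E=\sum_t\|\varphi(t)\|^2$. Expanding the square,
\[\sum_{s,t\in S}\|u(s,t)-\varphi(t)\|^2=|S|E-2|S|E+|S|E=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
By Lemma \ref{lem:bochner}, $X$ is affine at scale $2$. Apply Proposition \ref{prop:criterion} and Lemma \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bieberbach}]
We now allow charts whose source is a ball in any Cayley graph of a torsion-free abelian group. Let $y\in Y$, and let $f$ be a $2$-chart centered at $y$. For neighbors $f(s),f(t)$ of $y$ put $f(s)\oplus_y f(t)=f(s+t)$. By Lemma \ref{lem:bochner} this operation does not depend on $f$. Call two neighbors of $y$ \emph{opposite} if their sum is $y$. This pairs off the neighbors of $y$. Adjacent vertices have the same degree, so $Y$ is regular of some even degree $2n$.

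Let $\Sigma=\{\pm e_1,\dots,\pm e_n\}\subset\Z^n$. Let $\Omega$ be the set of pairs $(y,p)$, where $p$ is a bijection from $\Sigma$ to the neighbors of $y$ such that $p(s)$ and $p(-s)$ are opposite. For $s\in\Sigma$ set
\[(y,p)\cdot s=\big(p(s),\ t\mapsto p(s)\oplus_y p(t)\big).\]
Take a $3$-chart $f$ centered at $y$, and write $p=f\circ\theta$, so that $\theta(-s)=-\theta(s)$. The map $g\mapsto f(\theta s+g)$ is a $2$-chart centered at $p(s)$. It follows that $(y,p)\cdot s\in\Omega$, and that
\[(y,p)\cdot s\cdot s'=\big(f(\theta s+\theta s'),\ t\mapsto f(\theta s+\theta s'+\theta t)\big).\]
This is symmetric in $s,s'$, and equals $(y,p)$ when $s'=-s$. So $\Z^n$ acts on $\Omega$.

Identify one orbit with a quotient $A$ of $\Z^n$. The images in $A$ of the elements of $\Sigma$ are distinct and nonzero, and $(y,p)\mapsto y$ is a covering $(A,\Sigma)\to Y$.

The finite group of signed permutations $\sigma$ of $\Sigma$ acts on $\Omega$ by $(y,p)\circ\sigma=(y,p\circ\sigma)$. This action is simply transitive over each vertex of $Y$, and satisfies $(\omega\circ\sigma)\cdot s=(\omega\cdot\sigma s)\circ\sigma$. In particular it permutes the $\Z^n$-orbits. The stabilizer of the orbit $A$ thus acts on $(A,\Sigma)$ by affine automorphisms, and simply transitively on each fiber of the covering.
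\end{proof}

\section{The nilpotent case: proofs of Theorem \ref{thm:nilpotent} and Corollary \ref{cor:standard}}\label{sec:nilpotent}

In a non-abelian group the derivatives of a harmonic function need not be harmonic. The derivatives along central directions are harmonic, however, and we shall work down the central series from there. The second identity in \eqref{eq:harmonic} is replaced by the following maximum principle.

\begin{lem}\label{lem:max}
Let $1\le N\le n$, and let $u\colon B(n)\to\R$ take at most $N$ values. Assume that $\sum_{s\in S}(u(xs)-u(x))$ is independent of $x\in B(n-1)$. Then $u$ is constant on $B(n-N)$.
\end{lem}
\begin{proof}
Replacing $u$ by $-u$ if necessary, we assume that the sum is nonnegative. The $N+1$ numbers $\max_{B(j)}u$, for $n-N\le j\le n$, form a nondecreasing sequence with at most $N$ values. So $\max_{B(j)}u=\max_{B(j+1)}u$ for some $j$ with $n-N\le j<n$. If $u$ attains this maximum at $x\in B(j)$, it attains it at all the neighbors of $x$. Since $B(j)$ is connected, $u$ is constant on it.
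\end{proof}

Let $\Gamma,S,l,M$ be as in Theorem \ref{thm:nilpotent}. Define sets of words by
\[W_1=S,\qquad W_{j+1}=\{[w,s]=w^{-1}s^{-1}ws:\ w\in W_j,\ s\in S\}.\]
The words in $W_j$ have length $L_j=3\cdot2^{j-1}-2$, and those in $W_{l+1}$ are trivial in $\Gamma$. Put
\[N_j=\min\{2ML_j+1,\ |S|^{L_j}\},\qquad D=L_{l+1}+\sum_{j=1}^l(L_j+N_j).\]
We have $\sum_{j\le l}L_j\le3\cdot2^l$ and $\sum_{j\le l+1}L_j=6\cdot2^l-2l-5$. Since $|S|\ge2$, this gives
\begin{equation}\label{eq:D}
D\le6(M+1)2^l\qquad\text{and}\qquad D\le6\cdot2^l+2|S|^{L_l}\le|S|^{2^{l+1}}.
\end{equation}

\begin{lem}\label{lem:step}
Let $\varphi$ be an automorphism of $B(r)$, and let $1\le i\le l$ and $D\le n\le r-1$. Assume that $\delta_x(s)\in\delta_1(s)\Gamma_i$ for all $x\in B(n)$ and $s\in S$. Then $\delta_x(s)\in\delta_1(s)\Gamma_{i+1}$ for all $x\in B(n-D)$ and $s\in S$.
\end{lem}
\begin{proof}
Let $\lambda\colon\Gamma_i\to\R$ be a homomorphism which vanishes on $\Gamma_{i+1}$ and takes integer values in $[-M,M]$ on $\Gamma_i\cap S^{-1}S$. It is invariant under conjugation by $\Gamma$. For $x\in B(n)$ put
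\[\alpha(x,s)=\lambda\big(\delta_1(s)^{-1}\delta_x(s)\big).\]
Such homomorphisms separate the points of $\Gamma_i/\Gamma_{i+1}$, and $\alpha(1,s)=0$. So it suffices to show that $\alpha(\cdot,s)$ is constant on $B(n-D)$.

The permutation $\tau=\delta_x\delta_1^{-1}$ of $S$ preserves the classes modulo $\Gamma_i$. The sum of $\lambda(t^{-1}\tau(t))$ over a cycle of $\tau$ telescopes to $0$. Hence
\begin{equation}\label{eq:div}
\sum_{s\in S}\alpha(x,s)=0\qquad(x\in B(n)).
\end{equation}
For a word $w=s_1\cdots s_q$ and $|x|+q\le n$, put $\alpha(x,w)=\sum_{j=1}^q\alpha(xs_1\cdots s_{j-1},s_j)$. Since $\Gamma_i/\Gamma_{i+1}$ is central in $\Gamma/\Gamma_{i+1}$,
\[\alpha(x,w)=\lambda\big(\delta_1(w)^{-1}\varphi(x)^{-1}\varphi(xw)\big).\]
We draw two consequences.
\begin{itemize}
\item[(a)] If $w$ and $w'$ are equal in $\Gamma$, then $\alpha(x,w)-\alpha(x,w')=\lambda(\delta_1(w)^{-1}\delta_1(w'))$ is independent of $x$.
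\item[(b)] If $w\in W_j$, then $\alpha(\cdot,w)$ takes at most $N_j$ values. Indeed $\alpha(x,w)$ is an integer of absolute value at most $ML_j$, and it is determined by $\varphi(x)^{-1}\varphi(xw)$, which is a product of $L_j$ generators.
\end{itemize}

Set $n_{l+1}=n-L_{l+1}$ and $n_j=n_{j+1}-L_j-N_j$, so that $n_1=n-D\ge0$. We prove by descending induction on $j$ that $\alpha(\cdot,w)$ is constant on $B(n_j)$ for every $w\in W_j$. The case $j=1$ is what we want, and the case $j=l+1$ follows from (a).

Let $j\le l$, $w\in W_j$, $s\in S$ and $|x|\le n_{j+1}-L_j-1$. The words $ws$ and $sw[w,s]$ are equal in $\Gamma$. By (a),
\[\alpha(x,w)+\alpha(xw,s)-\alpha(x,s)-\alpha(xs,w)-\alpha(xsw,[w,s])\]
is independent of $x$. The last term is independent of $x$ by induction, since $|xsw|\le n_{j+1}$. Now sum over $s$. By \eqref{eq:div} the second and third terms disappear, and we find that
\[\sum_{s\in S}\big(\alpha(xs,w)-\alpha(x,w)\big)\]
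is independent of $x\in B(n_{j+1}-L_j-1)$. By (b) and Lemma \ref{lem:max}, $\alpha(\cdot,w)$ is constant on $B(n_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
Let $\varphi$ be an automorphism of $B(lD+2)$. The hypothesis of Lemma \ref{lem:step} holds trivially for $i=1$ and $n=lD+1$. Applying the lemma $l$ times, we get $\delta_x=\delta_1$ for $x\in B(1)$. So $X$ is affine at scale $lD+2$. We conclude by Proposition \ref{prop:criterion} and \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
Let $S$ be standard. If $s\ne s'$ are in $S$ and $s^{-1}s'\in\Gamma_i$, linear independence forces both $s$ and $s'$ to lie in $\Gamma_i$. Extend the images of the $s_j\in\Gamma_i\setminus\Gamma_{i+1}$ to a basis of $(\Gamma_i/\Gamma_{i+1})\otimes\R$. The dual basis shows that $M\le2$, which gives the first assertion. A free nilpotent group of step $l$ is presented by the relators $W_{l+1}$, so $k(X)\le3\cdot2^l-2$. This gives the second.
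\end{proof}

\section{Hyperbolic groups: proof of Theorem \ref{thm:hyperbolic}}\label{sec:hyperbolic}

The idea is to add to a generating set two long chains of conjugates $a^{-j}ba^j$ and $a^{-j}ca^j$, for $0\le j\le N$. Consecutive members of a chain are linked by a relation of length $4$. We mark the beginning of the first chain. In $X$ we also mark the end of the first chain, and in $Y$ the end of the second. To tell $X$ from $Y$ one has to follow a strip of $N$ squares, and such a strip does not fit in a ball of radius $R$.

\subsection{Preliminaries}
By \cite[Theorem 6.14 and Proposition 4.33]{DGO}, $\Gamma$ contains a hyperbolically embedded free subgroup $F$ of rank $3$, and $F$ is malnormal. Let $a,b,c$ be a basis of $F$. Malnormality has two consequences: the subgroups $\langle a\rangle$, $\langle b\rangle$ and $\langle c\rangle$ are malnormal in $\Gamma$, and no nontrivial power of $b$ is conjugate in $\Gamma$ to a power of $c$. We shall use the big powers property of torsion-free hyperbolic groups \cite[\S2]{O} (see also \cite[Proposition 1.1]{KM}), in the following form.

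\begin{itemize}
\item[(BP)] If $q\ge1$ and $\gamma_1,\dots,\gamma_q\in\Gamma\setminus\langle a\rangle$, then $\gamma_1a^{n_1}\cdots\gamma_qa^{n_q}\ne1$ as soon as all the $|n_i|$ are large enough.
\end{itemize}

Let $\ell\colon F\to\Z$ be the exponent sum of $a$. Its kernel $F_\infty$ is freely generated by the elements
\[b_j=a^{-j}ba^j,\qquad c_j=a^{-j}ca^j\qquad(j\in\Z).\]
Since $F$ is hyperbolically embedded, $\ell$ extends to a quasimorphism $\tilde\ell\colon\Gamma\to\R$ \cite{HO}. Choose representatives $x_0$ of the left cosets of $F$, with $1$ representing $F$. Set $h(x_0g)=\lfloor\tilde\ell(x_0)\rfloor+\ell(g)$ for $g\in F$. Then $h\colon\Gamma\to\Z$ satisfies
\begin{equation}\label{eq:h}
h(1)=0,\qquad h(xg)=h(x)+\ell(g)\quad(x\in\Gamma,\ g\in F).
\end{equation}
Moreover $h-\tilde\ell$ is bounded. So for each $t\in\Gamma$ the function $x\mapsto h(xt)-h(x)$ is bounded.

\subsection{The two graphs}
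Fix a generating set $S_0$ containing $a,b,c$ such that $(\Gamma,S_0)$ is $4$-simply connected; a large ball with the identity removed will do. Fix an integer $J\ge2|S_0|+3$ such that $|n|\le J$ whenever $S_0$ contains some $b_j^n$ or $c_j^n$. Put $S_1=S_0\cup\{b^n:1\le|n|\le J\}$.

For an integer $m\ge1$, let $N=2m$ and
\begin{align*}
C&=\{b_j^{\pm1},c_j^{\pm1}:1\le j\le N\}\cup\{b_N^n:1\le|n|\le J\},\\
C'&=\{b_j^{\pm1},c_j^{\pm1}:1\le j\le N\}\cup\{c_N^n:1\le|n|\le J\}.
\end{align*}
Let $S=S_1\cup C$ and $S'=S_1\cup C'$, and put $X=(\Gamma,S)$ and $Y=(\Gamma,S')$. Each generator outside $S_0$ is defined from earlier ones by a relation of length at most $4$, such as $b_{j+1}=a^{-1}b_ja$ or $b_N^{n+1}=b_N^nb_N$. So $X$ and $Y$ are $4$-simply connected.

\begin{lem}\label{lem:noniso}
The graphs $X$ and $Y$ are not isomorphic.
\end{lem}
\begin{proof}
Call an element of $S$, and the corresponding edges of $X$, \emph{thick} if it is a power of $b$ or of $b_N$. By the choice of $J$, its exponent is at most $J$ in absolute value. The number of triangles containing an edge labeled $t$ is the number of pairs $(t_1,t_2)\in S^2$ with $t_1t_2=t$. If $t$ is thick, this number is at least $J-1$.

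Suppose that $t$ is not thick. At most $2|S_0|$ pairs involve an element of $S_0$. In any other pair, $t_1$ and $t_2$ are powers of basis elements of $F_\infty$. Either these basis elements differ, or $t_1=t_2$ has exponent $\pm1$. So there is at most one such pair. Since $2|S_0|+1<J-1$, the thick edges can be recognized in the graph $X$.

The group $\langle b,b_N\rangle$ is free on $b,b_N$. So the maximal $2$-connected subgraphs of the graph of thick edges are the cosets $x\langle b\rangle$ and $x\langle b_N\rangle$, which we call \emph{thick lines}. The same graph-theoretic definition, applied to $Y$, produces the cosets $x\langle b\rangle$ and $x\langle c_N\rangle$.

In $X$, the distinct thick lines $\langle b\rangle$ and $a^N\langle b_N\rangle=\langle b\rangle a^N$ are at finite Hausdorff distance. In $Y$ this cannot happen. Indeed, if cosets $x\langle g\rangle$ and $x'\langle g'\rangle$ of infinite cyclic subgroups are at finite Hausdorff distance, then $xgx^{-1}$ and $x'g'x'^{-1}$ have a common nontrivial power. For $g,g'\in\{b,c_N\}$, this forces $g=g'$ and $x^{-1}x'\in\langle g\rangle$.
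\end{proof}

\subsection{The local isomorphism}
Fix $R$. We consider words of length at most $R+1$ in the alphabet $S_1\sqcup C$, where the union is formally disjoint. The function $h$ is unchanged by right multiplication by an element of $F_\infty$. So there is a constant $K$, independent of $m$, such that $|h|\le K$ on $B_S(R+1)$ and on $B_{S'}(R+1)$. We assume that $m>K$.

Let $w$ be such a word. Consider a letter $b_j^n$ or $c_j^n$ from $C$ which occurs in $w$ after a prefix representing $x\in\Gamma$. We define its \emph{index} to be $j-h(x)$. Letters from $S_1$ are given index $0$. Let $w^*$ be obtained from $w$ by exchanging $b$ and $c$ in all the letters of index greater than $m$.

Letters with $j=N$ always have index greater than $m$. So after any given prefix, the substitution is a bijection from $S_1\sqcup C$ to $S_1\sqcup C'$. Hence $w\mapsto w^*$ is a bijection onto the words of length at most $R+1$ in $S_1\sqcup C'$, and it preserves lengths and prefixes.

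\begin{lem}\label{lem:swap}
If $m$ is large enough, then $w_1=w_2$ in $\Gamma$ implies $w_1^*=w_2^*$ in $\Gamma$.
\end{lem}
\begin{proof}
Suppose that there is a counterexample for infinitely many $m$. Write $w_1w_2^{-1}=t_1\cdots t_p$ and $w_1^*(w_2^*)^{-1}=t_1^*\cdots t_p^*$, with $p\le2R+2$. Put
\[y_i=t_1\cdots t_i,\qquad z_i=y_ia^{-h(y_i)}.\]
Then $|h(y_i)|\le K$, $h(z_i)=0$ and $z_0=z_p=1$. Let
\[g_i=z_{i-1}^{-1}z_i=a^{h(y_{i-1})}t_ia^{-h(y_i)},\qquad g_i^*=a^{h(y_{i-1})}t_i^*a^{-h(y_i)}.\]
Our assumption is that $g_1\cdots g_p=1$ and $g_1^*\cdots g_p^*\ne1$.

If $t_i$ comes from $S_1$, then $g_i=g_i^*$ lies in a finite set independent of $m$. If $t_i$ comes from $C$, then $h(y_{i-1})=h(y_i)$, so its index $j$ is the same in both directions of travel. In that case $g_i$ is $b_j^n$ or $c_j^n$, with $|n|\le J$. Moreover $g_i^*=\theta_m(g_i)$, where $\theta_m$ is the automorphism of $F_\infty$ exchanging $b_j$ and $c_j$ for all $j>m$.

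Passing to a subsequence, we may assume the following. The number $p$ is constant, and so is each $g_i$, except for the index of those coming from $C$. Each index, and each difference of two indices, is either constant or tends to infinity in absolute value. Say that two positions belong to the same \emph{cluster} if the difference of their indices is constant. In each cluster choose the index of one position as a reference.

Regard $g_1\cdots g_p$ as a cyclic word, and divide it into maximal runs of positions in one cluster. The product over a run has the form
\[z^{-1}z'=a^{-j}\gamma a^j,\]
where $z,z'$ are among the $z_i$, the integer $j$ is the reference index of the cluster, and $\gamma$ does not depend on $m$. If $\gamma\in\langle a\rangle$, then $z'\in z\langle a\rangle$. Since $h(z)=h(z')=0$, \eqref{eq:h} then gives $z=z'$ and $\gamma=1$.

We claim that some run has product $1$. This is clear if there is only one run. Otherwise the cyclic word reads $\gamma_1a^{n_1}\cdots\gamma_qa^{n_q}$, where each $n_i$ is a difference of reference indices of distinct clusters. So $|n_i|\to\infty$. By (BP) some $\gamma_i$ lies in $\langle a\rangle$, and is therefore trivial.

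The product of the $g_i^*$ over this run is also $1$ for large $m$. Indeed, if the indices in its cluster are constant, none of its letters is changed. If they are not, all its letters come from $C$, and they are all changed by the same automorphism $\theta_m$.

Delete this run from both cyclic words. This does not affect whether they are trivial, and the remaining $g_i$ are again the increments of a closed sequence of points on which $h$ vanishes. So the argument can be repeated. After at most $p$ steps we conclude that $g_1^*\cdots g_p^*=1$ for large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
For $m$ large, Lemma \ref{lem:swap} shows that $w\mapsto w^*$ induces a surjection $\psi\colon B_S(R+1)\to B_{S'}(R+1)$. The same argument with $C$ and $C'$ interchanged gives a surjection in the other direction. So $\psi$ is a bijection. It maps $B_S(R)$ onto $B_{S'}(R)$, and the neighbors of each $x\in B_S(R)$ onto the neighbors of $\psi(x)$. Hence $Y$ is $R$-locally $X$.

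Suppose that $X$ covers $Y$. The balls of radius $2$ in $X$ and $Y$ have the same size, so the covering is injective on them. Every cycle of length at most $4$ in $Y$ therefore lifts to cycles. As $Y$ is $4$-simply connected, the covering is an isomorphism. This contradicts Lemma \ref{lem:noniso}.
\end{proof}

\section{Signed doubles: proofs of Theorems \ref{thm:torsion} and \ref{thm:recursive}}\label{sec:doubles}

\subsection{The construction}
Let $(H,T)$ be a Cayley graph and let $S\subset T$ be symmetric. The subgraph $(H,S)$ may be disconnected. A \emph{signing} is a function $\sigma$ from the edges of $(H,S)$ to $\{\pm1\}$. The sign of a walk is the product of the signs of its edges.

Define a graph $X_\sigma$ with vertex set $H\times\{\pm1\}$ and the following edges:
\begin{itemize}
\item a \emph{vertical} edge between $(x,1)$ and $(x,-1)$;
\item for each edge $e=\{x,y\}$ of $(H,S)$, the two edges joining $(x,\epsilon)$ to $(y,\sigma(e)\epsilon)$;
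\item for each other edge $\{x,y\}$ of $(H,T)$, all four edges joining $(x,\pm1)$ to $(y,\pm1)$.
\end{itemize}
We write $X_+$ for the graph given by $\sigma=1$. It is a Cayley graph of $H\times\Z/2\Z$, of degree $1+|S|+2|T\setminus S|$. If $(H,T)$ is $k$-simply connected with $k\ge4$, then so is $X_+$, by the usual presentation of a direct product.

We say that $\sigma$ is \emph{balanced} on $W\subset H$ if every cycle of $(H,S)$ contained in $W$ has sign $1$. Equivalently, there is a function $\eta\colon W\to\{\pm1\}$ with $\sigma(\{x,y\})=\eta(x)\eta(y)$ for all edges of $(H,S)$ inside $W$.

\begin{lem}\label{lem:double}
If some signing is balanced on every ball of radius $R$ of $(H,T)$, but not on $H$, then $\rho(X_+)>R$.
\end{lem}
\begin{proof}
Let $\sigma$ be such a signing. Over a ball of radius $R$ of $(H,T)$, the map $(x,\epsilon)\mapsto(x,\eta(x)\epsilon)$ is an isomorphism between $X_\sigma$ and $X_+$. So $X_\sigma$ is $R$-locally $X_+$.

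Decompose the functions on $H\times\{\pm1\}$ into even and odd parts. On even functions the adjacency operator of $X_\sigma$ acts as an operator $P$ which does not depend on $\sigma$. On odd functions it acts as $A_\sigma-I$, where $A_\sigma$ is the signed adjacency matrix of $(H,S)$. The number of closed walks of length $n$ at $(x,1)$ is thus
\[\tfrac12\big(P^n(x,x)+(A_\sigma-I)^n(x,x)\big).\]
Let $n$ be the least length of a closed walk of sign $-1$, and let $x$ lie on such a walk. Then $A_\sigma^j(x,x)=A_+^j(x,x)$ for $j<n$, while $A_\sigma^n(x,x)<A_+^n(x,x)$. So there are fewer closed walks of length $n$ at $(x,1)$ in $X_\sigma$ than at a vertex of $X_+$. A covering is surjective, and it is injective on the closed walks at a given vertex. Hence $X_+$ does not cover $X_\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:torsion}}
Let $n=2R+2$ and $N=2^n$. Take
\[H=\Z,\qquad T=\{\pm2^i:0\le i\le n\},\qquad S=\{\pm1,\pm N\}.\]
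The graph $(\Z,T)$ is $3$-simply connected. So $X_+$ is $4$-simply connected, of degree $4n+1=8R+9$. Let $\sigma$ be $-1$ exactly on the edges $\{x-1,x\}$ with $x\in N\Z$. The cycle $0,1,\dots,N,0$ has sign $-1$.

Write residues modulo $N$ as strings of $n$ binary digits. Adding an element of $T$ flips a block of consecutive digits. It therefore changes the number of pairs of adjacent unequal digits by at most $2$. An alternating string has $2R+1$ such pairs, so it is not the residue of any element of $B_T(R)$. By translation, every ball $W$ of radius $R$ misses some class $c+N\Z$. The $N$-periodic function
\[\eta(x)=(-1)^{\lfloor x/N\rfloor+\lfloor(x-c)/N\rfloor}\]
then shows that $\sigma$ is balanced on $W$. We conclude by Lemma \ref{lem:double}.\qed

\subsection{Proof of Theorem \ref{thm:recursive}}
Let $H=(\F_2\times\F_2)*\langle t\rangle$. This group is finitely presented and has solvable word problem.

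\begin{lem}\label{lem:T}
Given a finite symmetric set $S\subset H\setminus\{1\}$, one can compute a generating set $T\supset S$ and an integer $k$ with the following properties: the graph $X_+$ is $k$-simply connected, and its automorphism group is discrete if $S$ generates $H$.
\end{lem}
\begin{proof}
There is a generating set $T\supset S$ such that
\begin{itemize}
\item[(i)] the automorphism group of $(H,T)$ is discrete;
\item[(ii)] every edge of $(H,T)$ lies in fewer than $|T\setminus S|-1$ triangles.
\end{itemize}
This is the construction of \cite[\S9]{dlST}, which applies to any finitely generated group with an element of infinite order. It first gives sets $S\subset S_0\subset T$ such that each edge labeled by $S_0$ lies in a triangle, its label is determined up to inversion by the number of triangles containing it, and the automorphisms preserving these labels form a discrete group. Adding suitable high powers of $t$ to $T$ creates no triangle. This preserves (i) and eventually achieves (ii).

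By compactness, (i) holds if and only if there are $r<r'$ such that every automorphism of $B_T(r')$ fixing $B_T(r)$ pointwise also fixes $B_T(r+1)$ pointwise. So a suitable $T$ can be found by exhaustive search. Tietze transformations then give a presentation of $H$ on $T$, and hence a value of $k$.

A vertical edge of $X_+$ lies in $2|T\setminus S|$ triangles. An edge of $X_+$ lying over an edge of $(H,T)$ contained in $q$ triangles lies in at most $2+2q$ triangles. By (ii), every automorphism of $X_+$ preserves the vertical edges, and so induces an automorphism of $(H,T)$. An automorphism inducing the identity has the form $(x,\epsilon)\mapsto(x,\eta(x)\epsilon)$, with $\eta$ constant along the edges of $(H,S)$. If $S$ generates $H$ there are only two of these, and (i) shows that the vertex stabilizers of $X_+$ are finite.
\end{proof}

We use the Adian--Rabin construction in the form of \cite[Lemma 3.6]{Mi}. Given a finitely presented group $G$ and a word $w$ in its generators, it produces effectively a finite presentation $Q=\langle a,b\mid\mathcal R\rangle$. The group $Q$ is trivial if $w=1$ in $G$, and contains $G$ otherwise. Take for $G$ a group with unsolvable word problem, one of whose generators has infinite order. Let $v_0\in\F_2$ be a word representing the image of this generator in $Q$. We obtain a recursive family of pairs $(Q,v_0)$ such that
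\begin{itemize}
\item either $Q$ is trivial, or $v_0$ has infinite order in $Q$;
\item no algorithm decides which alternative holds.
\end{itemize}
We may assume that $v_0$ and the relators are nontrivial in $\F_2$.

Following Mihailova \cite{Mih}, let $P\le\F_2\times\F_2$ be generated by $(a,a)$, $(b,b)$ and the elements $(r,1)$ for $r\in\mathcal R$. It consists of the pairs whose two coordinates are equal in $Q$. Put $v=(v_0,1)$ and $y=vtv$. Let $S$ consist of these generators of $P$, of $t$, of $y$, and of their inverses. Let $e$ be the edge $\{1,y\}$ of $(H,S)$.

\begin{lem}\label{lem:bridge}
If $Q$ is trivial, then $S$ generates $H$ and $e$ lies on a cycle of $(H,S)$. Otherwise $e$ lies on no cycle of $(H,S)$.
\end{lem}
\begin{proof}
If $Q$ is trivial then $P=\F_2\times\F_2$, so $S\setminus\{y^{\pm1}\}$ already generates $H$.

Otherwise $v\notin P$ and $v^2\notin P$. It suffices to show that $\langle S\rangle=\langle P,t\rangle*\langle y\rangle$. Consider a product $g_0y^{\epsilon_1}g_1\cdots y^{\epsilon_q}g_q$, where $q\ge1$, $\epsilon_i=\pm1$, $g_i\in P*\langle t\rangle$, and $g_i\ne1$ whenever $\epsilon_i=-\epsilon_{i+1}$. Write each $g_i$ in normal form and substitute $y^\epsilon=v^\epsilon t^\epsilon v^\epsilon$.

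Take two consecutive letters $t^{\pm1}$, at least one of which comes from a $y$. The element of $\F_2\times\F_2$ between them has the form $v^\epsilon p$, $pv^\epsilon$ or $v^\epsilon pv^\epsilon$ with $p\in P$, or the form $v^\epsilon pv^{-\epsilon}$ with $1\ne p\in P$. None of these is trivial. So no letter $t^{\pm1}$ cancels, and the product is nontrivial in $H$.
\end{proof}

Suppose now that a recursive function $\Phi$ as in Theorem \ref{thm:recursive} exists. Given $(Q,v_0)$, compute $S$, then $T$ and $k$ as in Lemma \ref{lem:T}, and then $R=\Phi(d,k)$, where $d$ is the degree of $X_+$. We claim that $Q$ is trivial if and only if $e$ lies on a cycle of $(H,S)$ contained in $B_T(2R)$. This condition is decidable, so the claim gives a contradiction.

If $Q$ is nontrivial there is no such cycle, by Lemma \ref{lem:bridge}. Suppose that $Q$ is trivial. Then $X_+$ has a discrete automorphism group, so $\rho(X_+)\le R$. Let $\sigma$ be $-1$ on $e$ and $1$ on all other edges. By Lemma \ref{lem:bridge}, $\sigma$ is not balanced on $H$. By Lemma \ref{lem:double}, it is unbalanced on some ball of radius $R$. This ball contains a cycle through $e$. In particular it contains $1$, so it lies in $B_T(2R)$. This proves the claim and the theorem.\qed

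\begin{thebibliography}{MMV}

\bibitem[B]{B} I. Benjamini, \emph{Coarse geometry and randomness}, Lecture Notes in Math. 2100, Springer, 2013.

\bibitem[BE]{BE} I. Benjamini and D. Ellis, \emph{On the structure of graphs which are locally indistinguishable from a lattice}, Forum Math. Sigma 4 (2016). arXiv:1409.7587.

\bibitem[CY]{CY} F. R. K. Chung and S.-T. Yau, \emph{Logarithmic Harnack inequalities}, Math. Res. Lett. 3 (1996).

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[dlST]{dlST} M. de la Salle and R. Tessera, \emph{Characterizing a vertex-transitive graph by a large ball}, with an appendix by J.-C. Sikorav, J. Topol. 12 (2019). arXiv:1508.02247.

\bibitem[DM]{DM} E. B. Dynkin and M. B. Malyutov, \emph{Random walk on groups with a finite number of generators}, Dokl. Akad. Nauk SSSR 137 (1961).

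\bibitem[G]{G} A. Georgakopoulos, \emph{On covers of graphs by Cayley graphs}, European J. Combin. 64 (2017).

\bibitem[HO]{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).

\bibitem[KM]{KM} O. Kharlampovich and A. Myasnikov, \emph{Limits of relatively hyperbolic groups and Lyndon's completions}, J. Eur. Math. Soc. 14 (2012). arXiv:0904.2423.

\bibitem[L]{L} C. L\"oh, \emph{Which finitely generated Abelian groups admit isomorphic Cayley graphs?}, Geom. Dedicata 164 (2013). arXiv:1202.5484.

\bibitem[Mih]{Mih} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958).

\bibitem[Mil]{Mi} C. F. Miller III, \emph{Decision problems for groups: survey and reflections}, in Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992.

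\bibitem[MS]{MS} R. G. M\"oller and N. Seifter, \emph{Digraphical regular representations of infinite finitely generated groups}, European J. Combin. 19 (1998).

\bibitem[MMV]{MMV} D. W. Morris, J. Morris and G. Verret, \emph{Isomorphisms of Cayley graphs on nilpotent groups}, New York J. Math. 22 (2016). arXiv:1603.01883.

\bibitem[Mu]{Mu} P. M\"uller, \emph{Permutation groups of prime degree, a quick proof of Burnside's theorem}, Arch. Math. 85 (2005).

\bibitem[O]{O} A. Yu. Ol'shanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993).

\bibitem[Ry]{Ry} A. A. Ryabchenko, \emph{Isomorphisms of Cayley graphs of a free abelian group}, Siberian Math. J. 48 (2007).

\end{thebibliography}

\end{document}
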